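\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
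\newcommand{\abs}[1]{\left| #1 \right|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[$\pi_1$ of strata via Morse theory]{Fundamental groups of strata of abelian differentials via Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Salter's theorem that the orbifold fundamental group of a projectivized stratum of abelian differentials of low codimension embeds in the mapping class group. The proof applies to every stratum in genus $g$ with at least $g+2$ distinct zeroes, which enlarges the known range, and it also shows that the higher homotopy groups vanish in a range. We apply the Morse-theoretic argument of Andreotti--Frankel to the Abel--Jacobi map, using a metric for which the gradient flow never makes two marked points collide.
\end{abstract}

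\maketitle

\section{Introduction}

Let $g \ge 2$, and let $\kappa = \{k_1, \dots, k_p\}$ be a partition of $2g-2$ into $p$ positive parts. The {\em projectivized stratum} $\P\cH_\kappa$ is the orbifold of pairs $(C,[\omega])$ in which $C$ is a compact Riemann surface of genus $g$ and $\omega$ is a holomorphic $1$-form, taken up to scale, with zeroes of orders $k_1, \dots, k_p$. Its codimension in the projectivized Hodge bundle is
\[
c(\kappa) = \sum_{i=1}^p (k_i - 1) = 2g-2-p.
\]
Marking the zeroes of $\omega$ defines a map
\[
\rho: \P\cH_\kappa \to \cM_{g,p}
\]
to the moduli space of curves with $p$ unordered marked points, whose orbifold fundamental group is the mapping class group $\Mod_{g,p}$. We prove the following.

\begin{maintheorem}\label{theorem:main}
If $g \ge c(\kappa) + 4$, or equivalently if $p \ge g+2$, then the homomorphism $\rho_*: \pi_1^{orb}(\P\cH_\kappa) \to \pi_1^{orb}(\cM_{g,p})$ is injective.
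\end{maintheorem}

Salter \cite[Theorem A]{salter} obtained this conclusion under the hypothesis $g \ge d(\kappa) + \max\{n+4,7\}$, where $n$ is the number of parts $k_i \ge 2$ and $d(\kappa)$ is their sum. Since $d(\kappa) = c(\kappa)+n$, Theorem \ref{theorem:main} contains his result. New cases include the principal stratum in genus $4$, $5$ and $6$, and the stratum with $g-4$ double zeroes and six simple zeroes in every genus $g \ge 5$.

A differential frames the complement of its zeroes, and the stabilizer $\Mod_{g,p}[\phi]$ of the isotopy class $\phi$ of this framing is called a {\em framed mapping class group}. Calderon--Salter \cite[Theorem A]{CS} proved that this is the image of $\rho_*$ for every non-hyperelliptic component of a stratum in genus $g \ge 5$. Their theorem plays no part in our proof, but since hyperelliptic components have $p \le 2$, the two results combine as in \cite{salter}.

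\begin{maincor}\label{maincor}
If $g \ge \max\{c(\kappa)+4, 5\}$, then $\rho_*$ maps $\pi_1^{orb}(\P\cH_\kappa)$ isomorphically onto $\Mod_{g,p}[\phi]$.
\end{maincor}

\para{Higher homotopy groups} Kontsevich--Zorich \cite{KZ} conjectured that the components of strata are aspherical orbifolds. Chen--Huang--Qiu--Yu \cite{CHQY} have recently disproved this for the principal stratum in each genus $g \ge 3$. Our argument shows, with no additional work, that asphericity does hold in low degrees.

\begin{maintheorem}\label{theorem:higher}
The group $\pi_m^{orb}(\P\cH_\kappa)$ vanishes for $2 \le m \le g - c(\kappa) - 3$.
\end{maintheorem}

\para{Salter's method} The proof in \cite{salter}, which is the only earlier one known to us, builds on work of Dolgachev--Libgober \cite{DL} and Shimada \cite{shimada} on the {\em general} fiber of the Abel--Jacobi map. It applies Shimada's generalized Zariski--van Kampen theorem to three different morphisms. Canonical divisors form a {\em special} fiber, and the passage from general to special uses an analysis of plane projections, Harris' theorem on the irreducibility of Severi varieties, the monodromy theorem of \cite{CS}, and the Hopf property of finitely generated residually finite groups. We use none of these. Beyond the classical theory of curves and their Teichm\"uller spaces, we need only basic differential topology: transversality, tubular neighborhoods, and stable manifolds.

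\para{Outline of the argument} Let $Y$ be the space of Teichm\"uller-marked curves with $p$ points $x_1, \dots, x_p$, which are allowed to coincide. On a covering space $M$ of $Y$, the Abel--Jacobi map lifts to a proper map $F$ from $M$ to a Euclidean space. The locus $X$ where $\sum k_i x_i$ is canonical lifts to $M$ as the preimage of a linear subspace. Theorem \ref{theorem:main} amounts to pushing a $2$-disk in $M$ with boundary on $X$ into $X$, without ever letting two of the $x_i$ collide.

We push along the gradient flow of a squared distance function $\abs{F-a}^2$. The main observation, made in Section \ref{S:cover}, is that if the metric gives the point $x_i$ the weight $k_i$, then this flow preserves each diagonal $\{x_i = x_j\}$, and hence also the complement of the diagonals. Collisions can therefore be ignored, and ordinary Morse theory on $M$ applies. Section \ref{S:canonical} provides a tubular neighborhood of $X$ that respects the diagonals. In Section \ref{S:morse} we show that the critical points that could obstruct the flow have index at least $p-g+1$. When this number is at least $3$, a generic $2$-disk flows past all of them; this is carried out in Section \ref{S:proof}.

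\para{Related work} The use of a generic distance function, and the way we estimate its index, come from the proof of the Lefschetz hyperplane theorem by Andreotti--Frankel \cite{AF}; see also \cite[\S\S 6--7]{milnor}. Lefschetz theorems for integrals of holomorphic $1$-forms on covering spaces go back to Simpson \cite{simpson}. Dimca--Papadima--Suciu \cite{DPS} applied complex Morse theory to maps from products of curves to an elliptic curve; see \cite{LP} for later developments. Walker \cite{walker} used the Abel--Jacobi map to study fundamental groups of strata of quadratic differentials. The comparison of a stratum with the Abel--Jacobi cover of a configuration space is also central to \cite[Part I]{CHQY}, where Salter's theorem is an input. The stable homology of strata with many simple zeroes has been studied by other methods by Tosteson \cite{tosteson} and Chen--Larson \cite{CL}.

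\subsection{Notation and conventions}
We fix a closed oriented surface $\Sigma$ of genus $g$ and set $V = H_1(\Sigma;\R)$. We write $\cT$ for the Teichm\"uller space of $\Sigma$, and $C_\tau$ for the fiber of the universal curve over $\tau \in \cT$. We fix once and for all a diffeomorphism $\cT \cong \R^{6g-6}$ and a smooth trivialization of the universal curve as $\cT \times \Sigma$. The Hodge bundle over $\cT$, with fibers $H^0(K_{C_\tau})$, is denoted $\Omega$. Dimensions are real unless they are said to be complex.

\section{The Abel--Jacobi cover}\label{S:cover}

This section constructs the manifold $M$ on which the argument takes place, and proves Lemma \ref{lemma:tangent}, which controls collisions.

\subsection{The construction}
Let $Y$ be the $p$-fold fiber product of the universal curve over $\cT$. It is a complex manifold, smoothly identified with $\cT \times \Sigma^p$, and we write its points as $(\tau, x_1, \dots, x_p)$. Define
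\[
X = \Big\{(\tau, x_1, \dots, x_p) \in Y \ \Big|\ \sum k_i x_i \mbox{ is a canonical divisor on } C_\tau\Big\}.
\]

Let $E$ be the total space of the bundle dual to $\Omega$. Integration over cycles identifies each fiber $H^0(K_{C_\tau})^*$ with $V$. Thus $E$ is a complex manifold which, as a smooth manifold, is the real vector space
\[
E = \cT \times V = \R^{6g-6} \oplus V.
\]
The quotient $J = E/H_1(\Sigma;\Z)$ is the family of Jacobians $\Pic^0(C_\tau)$. The {\em Abel--Jacobi map}
\[
\lambda: Y \to J, \qquad \lambda(\tau, x_1, \dots, x_p) = \cO_{C_\tau}\Big(\sum k_i x_i\Big) \otimes K_{C_\tau}^{-1}
\]
is holomorphic, and it is proper because $Y \to \cT$ is proper. Let $M = Y \times_J E$. This is a covering space of $Y$, and its second projection is a proper holomorphic map
\[
F = (\tau, u): M \to E = \cT \times V.
\]
The covering $M \to Y$ takes $u^{-1}(0)$ homeomorphically onto $X$, and we identify these two spaces.

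Call a tangent vector to $M$ {\em vertical} if it lies in $\ker d\tau$. Such a vector has the form $w = (w_1, \dots, w_p)$ with $w_i \in T_{x_i}C_\tau$. For fixed $\tau$ and $\beta \in H^0(K_{C_\tau})$, the classical description of the Abel--Jacobi map gives the local formulas
\begin{equation}\label{eq:AJ}
u(\beta) = \mathrm{const} + \sum_{i=1}^p k_i \int^{x_i} \beta, \qquad\quad du(w)(\beta) = \sum_{i=1}^p k_i\, \beta(w_i) \quad \mbox{for $w$ vertical.}
\end{equation}

For $i \ne j$, the {\em diagonal} $\Delta_{ij} = \{x_i = x_j\}$ is a closed submanifold of $M$. If $A$ is a subset of $Y$ or of $M$, then $A^\circ$ denotes the part of $A$ where $x_1, \dots, x_p$ are distinct. In particular, $X^\circ$ is the projectivized stratum over Teichm\"uller space with its zeroes labeled.

\subsection{Gradients and diagonals}
Choose any Riemannian metrics $ds^2_\cT$ on $\cT$ and $ds^2_\Sigma$ on $\Sigma$. Give $Y = \cT \times \Sigma^p$ the weighted product metric
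\[
ds^2_\cT \oplus k_1\, ds^2_\Sigma \oplus \dots \oplus k_p\, ds^2_\Sigma,
\]
and lift it to $M$. All gradients are taken with respect to this metric.

\begin{lemma}\label{lemma:tangent}
Let $h: E \to \R$ be smooth. Then every trajectory of $\nabla(h \circ F)$ is either contained in $M^\circ$ or disjoint from $M^\circ$.
\end{lemma}

\begin{proof}
The tangent space to $\Delta_{ij}$ is defined by the equation $w_i = w_j$. Its orthogonal complement therefore consists of the vertical vectors $w$ with $k_i w_i + k_j w_j = 0$ and with all other components zero. By \eqref{eq:AJ}, these vectors lie in $\ker dF$, so they are orthogonal to $\nabla(h \circ F)$. Hence $\nabla(h \circ F)$ is tangent to the closed submanifold $\Delta_{ij}$, and a trajectory that meets $\Delta_{ij}$ is contained in it.
\end{proof}

\section{The locus of canonical divisors}\label{S:canonical}

A gradient flow will only bring a disk close to $X$. The following result shows that this is enough.

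\begin{proposition}\label{prop:nbhd}
There is an open neighborhood $N$ of $X$ in $M$ such that $N^\circ$ deformation retracts onto $X^\circ$.
\end{proposition}

\subsection{Smoothness}
Away from the diagonals, the next lemma is a form of the well-known smoothness of strata (cf.\ Polishchuk \cite{polishchuk}). We need it along the diagonals as well, so we give a proof.

\begin{lemma}\label{lemma:smooth}
The set $X$ is a closed submanifold of $M$ of complex codimension $g-1$, and $T_yX = \ker du_y$ for every $y \in X$.
\end{lemma}

\begin{proof}
Let $y \in X$, with underlying curve $C$ and divisor $D = \sum k_i x_i = (\omega)$. In a holomorphic local frame of $E \to \cT$, the fiber coordinates of $F$ are holomorphic functions $u_1, \dots, u_g$ that cut out $X$ near $y$. Since $u(y) = 0$, their differentials at $y$ are the components of $du_y: T_yM \to H^0(K_C)^*$. In particular, $du_y$ is complex linear.

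We first show that $du_y$ has complex rank at least $g-1$, by means of Schiffer variations. Let $q \in C$ be a point with $\omega(q) \ne 0$, let $z$ be the coordinate centered at $q$ in which $\omega = dz$, and fix a small $r>0$. For small $t \in \C$, form a curve $C_t$ by removing the disk $\abs{z} < r$ from $C$ and gluing in a disk in the $\zeta$-plane, using the identification $\zeta = z + t/z$ near the circle $\abs{z} = r$. The points $x_i$ are untouched, so this defines a holomorphic arc in $Y$, which we lift to an arc in $M$ through $y$.

The line bundle $K_{C_t}(-D)$ is trivialized by $\omega$ outside the new disk and by $d\zeta$ inside it, with transition function $d\zeta/dz = 1 - t/z^2$. It is thus the exponential of the class of the cocycle $\log(1-t/z^2)$ in $H^1(\cO_{C_t})$. By Serre duality, the value of $u$ along the arc is, up to a sign that depends only on conventions, the functional
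\[
\beta \mapsto \frac{1}{2\pi\sqrt{-1}} \oint_{\abs{z} = r} \log(1-t/z^2)\, \beta, \qquad \beta \in H^0(K_{C_t}).
\]
This vanishes at $t=0$, and its derivative there takes $\beta = f(z)\,dz \in H^0(K_C)$ to $-f'(0)$. So if $\beta$ is annihilated by the image of $du_y$, then the derivative of the meromorphic function $\beta/\omega$ vanishes at every such point $q$, and $\beta \in \C\omega$. This proves the rank bound.

After reordering, we may therefore assume that $u_1, \dots, u_{g-1}$ have independent differentials at $y$. Near $y$, they cut out a complex submanifold $S \supset X$ of complex codimension $g-1$. On the other hand, an effective divisor $D'$ of degree $2g-2$ on a curve $C'$ of genus $g$ is canonical exactly when the restriction map $H^0(K_{C'}) \to H^0(K_{C'}|_{D'})$ has a kernel. So near $y$, the set $X$ is the locus where a holomorphic $(2g-2) \times g$ matrix has rank less than $g$. The matrices of rank less than $g$ form an irreducible variety of complex codimension $g-1$, so $X$ has complex codimension at most $g-1$ at $y$ (see \cite[Chapter II]{ACGH}). It follows that $X = S$ near $y$. Finally, $T_yX \subset \ker du_y \subset T_yS = T_yX$.
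\end{proof}

\subsection{A tubular neighborhood}

\begin{proof}[Proof of Proposition \ref{prop:nbhd}]
Choose an inner product on $V$. By Lemma \ref{lemma:smooth}, $du$ has constant rank along $X$, so
\[
\nu = \{(y,\xi) \in X \times V \mid \xi \in \im du_y\}
\]
is a vector bundle over $X$. For $(y,\xi)$ near the zero section, let $e(y,\xi) \in M$ be the point reached from $y$ by following the vector field $\nabla\pair{\xi,u}$ for unit time. Then $e(y,0) = y$, and the derivative of $e$ along the fiber of $\nu$ at $(y,0)$ is the adjoint map $\xi \mapsto (du_y)^*\xi$. This carries $\im du_y$ isomorphically onto $(\ker du_y)^\perp = (T_yX)^\perp$.

Thus $e$ is the identity on $X$ and has invertible derivative along $X$. As in the usual construction of tubular neighborhoods, it restricts to a diffeomorphism from an open disk bundle in $\nu$, of varying radius, onto an open neighborhood $N$ of $X$. By Lemma \ref{lemma:tangent}, $e(y,\xi) \in M^\circ$ if and only if $y \in X^\circ$. So $N^\circ$ is the part of this disk bundle that lies over $X^\circ$, and it deformation retracts onto $X^\circ$.
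\end{proof}

\section{The distance function}\label{S:morse}

Choose any inner products on $\R^{6g-6}$ and on $V$, and give $E$ their orthogonal sum. For $a \in E$, consider the proper function
\[
\Phi_a = \tfrac12 \abs{F - a}^2: M \to [0,\infty).
\]
The purpose of this section is to establish the following.

\begin{proposition}\label{prop:morse}
For almost every $a \in E$, each critical point of $\Phi_a$ outside $F^{-1}(a)$ is nondegenerate and has index at least $p-g+1$.
\end{proposition}

\subsection{Critical points}
We attach an abelian differential to each pair $(y,a) \in M \times E$. Let $C$ be the curve underlying $y$, and write
\[
F(y) - a = (\eta, \xi) \in \R^{6g-6} \oplus V.
\]
There is a unique $\alpha = \alpha(y,a) \in H^0(K_C)$ such that
\[
\pair{\xi, v} = \re v(\alpha) \qquad \mbox{for all } v \in V = H^0(K_C)^*.
\]
The correspondence $(y,\xi) \leftrightarrow (y,\alpha)$ is an isomorphism of smooth real vector bundles between $M \times V$ and the pullback $\Omega_M$ of the Hodge bundle to $M$.

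\begin{lemma}\label{lemma:crit}
There is a smooth map $\Psi: \Omega_M \to E$ for which the following holds. Let $a \in E$, let $y \notin F^{-1}(a)$ be a critical point of $\Phi_a$ with Hessian $H$, and put $\alpha = \alpha(y,a)$ and $W = \ker dF_y$. Then:
\begin{enumerate}
\item $\alpha$ is nonzero, it vanishes at $x_1, \dots, x_p$, and $a = \Psi(y,\alpha)$.
\item If the zeroes of $\alpha$ are simple, then $W$ meets the radical of $H$ only in $0$.
\item If $H$ is nondegenerate, then its index is at least $p-g+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical point equation is $\pair{\eta, d\tau} + \pair{\xi, du} = 0$. In the directions of the factor $\cT$ of $\cT \times \Sigma^p$, it reads $\eta = -(\partial u/\partial \tau)^*\xi$. Substituting this into $a = F(y) - (\eta,\xi)$ expresses $a$ as a smooth function of $(y,\xi)$, which we take as the definition of $\Psi$. Since $(\eta,\xi) \ne 0$, we also see that $\xi \ne 0$, so $\alpha \ne 0$. By \eqref{eq:AJ}, the vertical part of the equation reads $\re \sum k_i \alpha(w_i) = 0$ for all $w_1, \dots, w_p$, so $\alpha$ vanishes at each $x_i$. This proves (1).

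For each $i$, choose a holomorphic coordinate $z_i$ on $C$ centered at $x_i$ and write $\alpha = f_i(z_i)\,dz_i$. These coordinates identify the vertical tangent space at $y$ with $\C^p$. By \eqref{eq:AJ}, the restriction of $\Phi_a$ to the fiber of $\tau$ through $y$ is given near $y$ by
\[
\mathrm{const} + \tfrac12\abs{u - u(y)}^2 + \re \sum_{i=1}^p k_i \int_0^{z_i} f_i(z)\,dz.
\]
Vectors in $W$ are vertical and lie in $\ker du_y$. Consequently
\begin{equation}\label{eq:hessian}
H(w,w') = \re \sum_{i=1}^p k_i f_i'(0)\, w_i w_i' \qquad \mbox{for } w \in W,\ w' \in \C^p.
\end{equation}
If the zeroes of $\alpha$ are simple, then every $f_i'(0)$ is nonzero, and (2) follows.

By \eqref{eq:AJ}, the subspace $W \subset \C^p$ is defined by the complex linear equations $\sum k_i \beta(w_i) = 0$, where $\beta$ ranges over $H^0(K_C) \cong \C^g$. The equation for $\beta = \alpha$ is trivial by (1), so
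\[
\dim_\C W \ge p - (g-1).
\]
By \eqref{eq:hessian}, multiplication by $\sqrt{-1}$ changes the sign of $H|_W$, so $H|_W$ has equally many positive and negative eigenvalues. Hence $H$ is negative semidefinite on a real subspace of $W$ of dimension at least $\dim_\C W$. This subspace meets a maximal positive definite subspace of $T_yM$ only in $0$. When $H$ is nondegenerate, the codimension of the latter is the index of $H$, which proves (3).
\end{proof}

\subsection{A generic center}

\begin{proof}[Proof of Proposition \ref{prop:morse}]
By Lemma \ref{lemma:crit}(3), only nondegeneracy remains to be shown.

We first exclude differentials with a multiple zero. Let $B$ be the set of $(y,\alpha) \in \Omega_M$ such that $\alpha$ is nonzero, has a multiple zero, and vanishes at $x_1, \dots, x_p$. This is a complex analytic subset of the complement of the zero section. A nonzero differential has finitely many zeroes, so the holomorphic projection $B \to \Omega$ has countable fibers. Its image lies in a proper analytic subset, because a general differential has simple zeroes. Therefore $B$ is a countable union of manifolds of dimension less than $\dim \Omega = \dim E$, and $\Psi(B)$ has measure zero in $E$.

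Let $U \subset M \times E$ be the open set of pairs $(y,a)$ for which $\alpha(y,a)$ is nonzero and has simple zeroes. If $a \notin \Psi(B)$, then Lemma \ref{lemma:crit}(1) shows that $(y,a) \in U$ for every critical point $y \notin F^{-1}(a)$ of $\Phi_a$. We claim that the map
\[
U \to T^*M, \qquad (y,a) \mapsto (d\Phi_a)_y
\]
is transverse to the zero section. At a zero $(y,a)$, its derivative normal to the zero section is
\[
T_yM \oplus E \to T_y^*M, \qquad (w, b) \mapsto H(w, \cdot) - \pair{b, dF_y(\cdot)}.
\]
A tangent vector annihilated by the image of this map lies both in the radical of $H$ and in $\ker dF_y$, so it is zero by Lemma \ref{lemma:crit}(2). This proves the claim. By the parametric transversality theorem, for almost every $a$, all critical points $y$ of $\Phi_a$ with $(y,a) \in U$ are nondegenerate.
\end{proof}

\section{Proof of the main theorems}\label{S:proof}

Both theorems follow from a connectivity statement of Lefschetz type.

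\begin{proposition}\label{prop:lefschetz}
The pair $(M^\circ, X^\circ)$ is $(p-g)$-connected.
\end{proposition}

\begin{proof}
Let $f: (D^m, \partial D^m) \to (M^\circ, X^\circ)$ be continuous, with $0 \le m \le p-g$, and let $N$ be as in Proposition \ref{prop:nbhd}. Since $N^\circ$ deformation retracts onto $X^\circ$, it suffices to deform $f$, through maps of pairs $(D^m, \partial D^m) \to (M^\circ, N^\circ)$, to a map with image in $N^\circ$.

We begin by choosing the inner product on $E$. The set $F(f(\partial D^m))$ is a compact subset of $\R^{6g-6} \oplus 0$. Scale down the inner product on $\R^{6g-6}$ until this set lies in the open unit ball. The set $F(M \setminus N)$ is closed, because $F$ is proper, and it is disjoint from $\R^{6g-6} \oplus 0$. Scale up the inner product on $V$ until this set misses the closed ball of radius $3$ about $0 \in E$. Now choose $a$ with $\abs{a} < 1$ as in Proposition \ref{prop:morse}. The open set $A = \{\abs{F - a} < 2\}$ then satisfies
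\[
f(\partial D^m) \subset A \subset N.
\]

Let $\varphi_t$ be the flow of $-\nabla \Phi_a$. As $\Phi_a$ is proper and nonnegative, $\varphi_t$ is defined for all $t \ge 0$. It maps $A$ into $A$, and by Lemma \ref{lemma:tangent} it maps $M^\circ$ into $M^\circ$. A forward trajectory that never enters $A$ stays in a compact set and accumulates only at critical points outside $A$. These are nondegenerate, hence isolated, so the trajectory converges to one of them. There are countably many such critical points, and the codimension of the stable manifold of each is its index. So the points that never flow into $A$ lie in a countable union of submanifolds of codimension at least $p-g+1 > m$.

By general position, an arbitrarily small homotopy moves $f$ off this union. Since $M^\circ$ and $A^\circ$ are open, we may take it to be a homotopy of maps $(D^m, \partial D^m) \to (M^\circ, A^\circ)$. The compact set $f(D^m)$ is now covered by the increasing open sets $\varphi_t^{-1}(A)$, so it lies in $\varphi_T^{-1}(A)$ for some $T$. The maps $\varphi_t \circ f$ for $0 \le t \le T$ complete the required deformation.
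\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Fix any basepoint in $X^\circ$. Since $p - g \ge 2$, Proposition \ref{prop:lefschetz} gives $\pi_2(M^\circ, X^\circ) = 0$, so $\pi_1(X^\circ) \to \pi_1(M^\circ)$ is injective. As $M^\circ \to Y^\circ$ is a covering map, $\pi_1(X^\circ) \to \pi_1(Y^\circ)$ is injective as well.

Let $S_\kappa \le S_p$ be the group of permutations that preserve the weights $k_i$. As orbifolds,
\[
\P\cH_\kappa = X^\circ/(\Mod_g \times S_\kappa) \qquad \mbox{and} \qquad \cM_{g,p} = Y^\circ/(\Mod_g \times S_p),
\]
and $\rho$ is induced by the inclusion $X^\circ \subset Y^\circ$. We obtain a commutative diagram with exact rows
\[
\xymatrix{
1 \ar[r] & \pi_1(X^\circ) \ar[r] \ar[d] & \pi_1^{orb}(\P\cH_\kappa) \ar[r] \ar[d]^{\rho_*} & {\Mod_g} \times S_\kappa \ar[d]\\
1 \ar[r] & \pi_1(Y^\circ) \ar[r] & \pi_1^{orb}(\cM_{g,p}) \ar[r] & {\Mod_g} \times S_p.
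}
\]
The two outer vertical maps are injective, and hence so is $\rho_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:higher}]
The space $Y^\circ$ is the product of $\cT$ with the space of configurations of $p$ ordered points on $\Sigma$, which is aspherical \cite{FN}. So each component of its cover $M^\circ$ is aspherical, and for $m \ge 2$,
\[
\pi_m^{orb}(\P\cH_\kappa) \cong \pi_m(X^\circ) \cong \pi_{m+1}(M^\circ, X^\circ).
\]
By Proposition \ref{prop:lefschetz}, the last group vanishes when $m + 1 \le p - g = g - c(\kappa) - 2$.
\end{proof}

\begin{remark}
Proposition \ref{prop:lefschetz} also identifies $\pi_1(X^\circ)$. If $p \ge g+2$, then some $k_i$ equals $1$, and moving $x_i$ around loops in $\Sigma$ shows that $\lambda_*: \pi_1(Y^\circ) \to H_1(\Sigma;\Z)$ is surjective. Thus $M^\circ$ is connected, with fundamental group $\ker \lambda_*$, and the same is then true of $X^\circ$. In other words, $\pi_1(X^\circ)$ is the group of pure braids on $\Sigma$ whose strands $\gamma_1, \dots, \gamma_p$ satisfy $\sum k_i[\gamma_i] = 0$ in $H_1(\Sigma;\Z)$.
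\end{remark}

\end{document}
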